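\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A diamagnetic inequality for all eigenvalues]{Aharonov--Bohm fluxes, Moutard transformations and a diamagnetic inequality for all eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $n$ Aharonov--Bohm fluxes multiply the number of eigenvalues of a planar Schr\"odinger operator below any given energy by at most $2n+1$. Here the domain, the potential and the positions and strengths of the fluxes are arbitrary, and the two operators are compared at the same energy and the same coupling constant. We obtain this from an inequality for flat unitary bundles over a punctured sphere, which also bounds the spectral bands of periodic waveguides and the spectra of branched covers.
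\end{abstract}
\maketitle

\section{Introduction}

The diamagnetic inequality is one of the few tools which apply to every magnetic Schr\"odinger operator. It shows that a magnetic field raises the lowest eigenvalue and lowers the trace of the heat semigroup \cite{Simon}. The corresponding statement for higher eigenvalues is false, since a flux through a ring can increase the number of bound states \cite{AHS}. This leads one to ask how large the increase can be. Erd\H{o}s, Loss and Vougalter \cite{ELV} found a diamagnetic inequality for convex functions of the operator when the field is constant, and Frank and Hansson \cite{FH} showed that it fails for an Aharonov--Bohm flux. Rozenblum \cite{Rozenblum} and Frank \cite{Frank} showed how to transfer to a magnetic operator an eigenvalue estimate which holds for the non-magnetic one at all energies or all coupling constants. Further estimates for Aharonov--Bohm operators in terms of integrals of the potential are given in \cite{BEL,Kovarik}. None of these results compares the two counting functions at a single energy, and to our knowledge it has been unknown whether their ratio is bounded, even for one flux.

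We show in Theorem~\ref{thm:planar} that it is. If $A$ is the vector potential of $n$ Aharonov--Bohm fluxes, then on any planar domain and for any potential $V$ which is locally in $L^q$ for some $q>1$, the numbers of negative eigenvalues satisfy
\[
N\bigl((i\nabla+A)^2-V\bigr)\leq(2n+1)\,N(-\Delta-V).
\]
For one flux this gives $\lambda_{3k-2}(A)\geq\lambda_k(0)$ for every $k$, and the case $k=1$ is the usual diamagnetic inequality. Theorem~\ref{thm:sphere} is a version for flat unitary bundles of any rank. We do not determine the optimal constant. For one flux we show that it lies between $2$ and $3$.

The proof is an induction on the number of negative eigenvalues of $-\Delta-V$. These are removed by a Moutard transformation, which is built from two zero modes and depends on a parameter. To use it we answer two questions:
\begin{enumerate}
\item \emph{When can a potential be increased until it has two zero modes, without gaining a negative eigenvalue?}
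\item \emph{What does the resulting Moutard transformation do to the magnetic spectrum?}
\end{enumerate}
By Proposition~\ref{prop:pair}, the first is possible as soon as there is one negative eigenvalue. For the second, we show in Proposition~\ref{prop:flow} that the magnetic zero modes are governed by a linear pencil on a finite-dimensional cohomology group, so that only a bounded number of eigenvalues can cross zero. At the end of the parameter range the potential concentrates at finitely many points. Lemma~\ref{lem:descent} compares the numbers of magnetic and non-magnetic eigenvalues which are lost there.

The non-singular double Moutard transformation was used by Taimanov and Tsarev \cite{TT} to construct potentials with non-trivial kernel. Its use as a spectral deformation on the sphere is due to Chen, Long and Zhang \cite{CLZ}, in their proof of the sharp bound for eigenvalue multiplicities on planar domains. We take from their work the invariance of the non-magnetic index, the form of the stream function at its maxima and the idea of descending to a singular limit. Proofs are included below. The construction of the zero modes and the whole of the magnetic analysis are new.

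Aharonov--Bohm operators describe a particle which moves where the magnetic field vanishes but which nevertheless detects the enclosed flux. They occur in the theory of superconducting rings, and the nodal sets and multiplicities of their ground states were studied in \cite{HHOO}. The same operators appear in two other settings. The Bloch operators of a periodic planar waveguide carry one flux, and functions on a branched cover of the sphere are sections of a flat bundle over the base. Corollary~\ref{cor:applications} records what our inequality says in each case.

We proceed as follows. Section~\ref{sec:counting} introduces the counting functions and gives two lemmas on their variation. Pairs of zero modes are constructed in section~\ref{sec:pairs} and the Moutard transformation is studied in section~\ref{sec:moutard}. The diamagnetic inequality is proved in section~\ref{sec:result}.

\section{Counting functions for flat bundles}\label{sec:counting}

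The Dirichlet integral of a surface is conformally invariant, so the planar problem can be studied on the round sphere $S^2$. We work there until the end of section~\ref{sec:result}. All potentials are real, and $q$ denotes a number greater than $1$.

Let $Z\subset S^2$ consist of $n+1\geq2$ points. The fundamental group $\Gamma$ of $S^2\setminus Z$ is free of rank $n$, and we write $X$ for the universal cover. A representation $\varrho:\Gamma\to U(r)$ defines a flat Hermitian bundle $E$ over $S^2\setminus Z$, whose sections are the maps $f:X\to\C^r$ with $f\circ\gamma=\varrho(\gamma)f$. Let $H^1(E)$ be the space of sections for which $f$ and $\nabla f$ are square integrable. For $V\in L^q(S^2)$ we put
\[
Q^E_V(f)=\int_{S^2}|\nabla f|^2-V|f|^2,\qquad f\in H^1(E).
\]

We use the following standard facts. Points have zero capacity, so smooth sections which vanish near $Z$ and near any other given finite set are dense in $H^1(E)$. The inclusion of $H^1(E)$ in $L^p$ is compact for each $p<\infty$. Hence the potential term is compact and is bounded by $C\|V\|_{L^q}\|f\|^2_{H^1}$, and $Q_V^E$ has discrete spectrum. Write $N_E(V)$ for the number of its negative eigenvalues and $\nu_E(V)$ for the dimension of its kernel, and set $\Nb_E=N_E+\nu_E$. Then $N_E$ and $\Nb_E$ are the largest dimensions of a negative and of a non-positive subspace respectively.

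When $E$ is the trivial line bundle we omit it from the notation. We write $N(V;D)$ and $\Nb(V;D)$ for the corresponding counts on $H^1_0(D)$, where $D\subset S^2$ is open. The pointwise inequality $|\nabla|f||\leq|\nabla f|$ shows that
\begin{equation}\label{eq:kato}
N(V)=0\quad\Longrightarrow\quad N_E(V)=0.
\end{equation}

Our first lemma allows us to assume that the potential is smooth.

\begin{lemma}\label{lem:smooth}
For each $V\in L^q(S^2)$ there is a smooth potential $W$ with
\[
N(W)\leq N(V),\qquad\nu(W)=0,\qquad N_E(W)\geq N_E(V).
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ so small that $N_E(V-\delta)=N_E(V)$. The form $Q_V$ is non-negative on a closed subspace of codimension $N(V)$, and $Q_{V-\delta}$ is coercive there. Any smooth $W$ close enough to $V-\delta$ in $L^q$ therefore satisfies the two inequalities. Subtracting a small positive constant preserves them and makes $\nu(W)=0$.
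\end{proof}

The second controls the counting function along a path on which the kernel is described by a linear pencil.

\begin{lemma}\label{lem:pencil}
Let $a,b$ be linear maps from a vector space of dimension $h$ to another vector space. Let $s\geq0$ be an integer and put
\[
m(t)=s+\dim\ker(a+tb),\qquad t\in\R.
\]
Suppose that $V_t$, $0\leq t<1$, is a continuous path in $L^q(S^2)$ with $\nu_E(V_t)=m(t)$. Then for all $t<1$ sufficiently close to $1$,
\[
\Nb_E(V_t)\geq N_E(V_0)+m(1)-h.
\]
\end{lemma}

\begin{proof}
Let $m_*$ be the least value of $m$ and put $e(t)=m(t)-m_*$. We may take the target of $a$ and $b$ to be finite-dimensional. Choose a minor of $a+tb$ of the largest size for which it is not identically zero. This is a polynomial in $t$ of degree at most $h$, and it vanishes to order at least $e(t_0)$ at each $t_0$. Thus $\sum_te(t)\leq h$.

The eigenvalues depend continuously on $t$. Hence if $t_0\in[0,1)$ and $t\neq t_0$ is close to $t_0$,
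\[
N_E(V_{t_0})\leq N_E(V_t)\leq N_E(V_{t_0})+e(t_0).
\]
For $t$ close to $1$ we have $m(t)=m_*=m(1)-e(1)$, and so
\[
\Nb_E(V_t)\geq N_E(V_0)-\sum_{0<t_0<1}e(t_0)+m(1)-e(1)\geq N_E(V_0)+m(1)-h.\qedhere
\]
\end{proof}

\section{Green's functions and pairs of zero modes}\label{sec:pairs}

Increasing the potential can only increase $N_E$. We are therefore free to increase it for as long as $N$ stays constant. This certainly produces one zero mode, and we now show that it can be made to produce two. The reason is that the Green's function changes sign.

\begin{proposition}\label{prop:pair}
Let $V$ be smooth, with $N(V)\geq1$ and $\nu(V)=0$. Then there is a smooth potential $W\geq V$ with $N(W)=N(V)$ and $\nu(W)\geq2$.
\end{proposition}

\begin{proof}
Let $K$ be the inverse of $-\Delta-V$. Its kernel $K(x,y)$ is symmetric and continuous off the diagonal, and tends uniformly to $+\infty$ at the diagonal. The ground state is a positive function which $K$ sends to a negative multiple of itself. Hence $K(p,p')<0$ for some $p\neq p'$. Along a path from $p$ to $p'$ we can then choose small discs $B_0,\ldots,B_l$ such that
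\[
K>0\ \text{ on }(B_i\cup B_{i+1})^2\ \text{ for }0\leq i<l,\qquad K<0\ \text{ on }B_0\times B_l.
\]
Take non-zero smooth functions $\mu_i\geq0$ supported in $B_i$ and let $\Sigma$ be their convex hull.

For $\mu\in\Sigma$ let $\beta(\mu)$ be the largest eigenvalue of the compact self-adjoint operator $\sqrt\mu\,K\sqrt\mu$. It depends continuously on $\mu$. It is positive, as one sees by testing with a positive function on a disc $B_i$ where $\mu\not\equiv0$. For $c>0$ the map $u\mapsto\sqrt\mu\,u$ identifies the kernel of $-\Delta-V-c\mu$ with the $1/c$-eigenspace of $\sqrt\mu\,K\sqrt\mu$. Thus $c=1/\beta(\mu)$ is the first value at which a kernel appears, and
\[
W_\mu=V+\mu/\beta(\mu)
\]
satisfies $N(W_\mu)=N(V)$ and $\nu(W_\mu)\geq1$.

Suppose that $\nu(W_\mu)=1$ for every $\mu\in\Sigma$. Since $\Sigma$ is contractible, we may choose real non-zero zero modes $u_\mu$ depending continuously on $\mu$ in the uniform norm. They satisfy
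\begin{equation}\label{eq:BS}
\beta(\mu)u_\mu=K(\mu u_\mu).
\end{equation}

Let $\mu$ lie on the segment from $\mu_i$ to $\mu_{i+1}$. The kernel of $\sqrt\mu\,K\sqrt\mu$ is then positive on $\{\mu>0\}^2$, so by the Perron--Frobenius theorem $u_\mu$ has one sign on $\{\mu>0\}$. By \eqref{eq:BS} it has strictly that sign on all of $B_i\cup B_{i+1}$. The sign is therefore constant along the segment. It follows that the sign $\epsilon_i$ of $u_{\mu_i}$ on $B_i$ is independent of $i$.

Now let $\mu$ lie on the segment from $\mu_0$ to $\mu_l$. The kernel becomes positive after conjugation by the function which is $1$ on $B_0$ and $-1$ on $B_l$. The same argument shows that $u_\mu$ has strictly opposite signs on these two discs, and hence that $\epsilon_l=-\epsilon_0$. This contradiction shows that some $W_\mu$ has the required properties.
\end{proof}

\section{Moutard transformation}\label{sec:moutard}

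Throughout this section $V$ is smooth and $u_1,u_2$ are linearly independent real solutions on $S^2$ of
\begin{equation}\label{eq:zero}
\Delta u+Vu=0.
\end{equation}
For functions $f,h$ write $[f,h]=*(f\,dh-h\,df)$, where $*dx=dy$ and $*dy=-dx$ in a conformal coordinate. This form is closed whenever $f$ and $h$ both satisfy \eqref{eq:zero}. As the sphere is simply connected, there is a \emph{stream function} $\omega$ with
\[
d\omega=[u_1,u_2],\qquad\max\omega=1.
\]
For $0\leq t\leq1$ put
\[
\tau_t=1-t\omega,\qquad V_t=V+2\Delta\log\tau_t.
\]
The potential $V_t$ is smooth for $t<1$, whilst $V_1$ is defined and smooth away from $Y=\{\omega=1\}$.

We call $(\varphi,G_1,G_2)$ an \emph{extended solution} for $(V,u_1,u_2)$ if $\varphi$ satisfies \eqref{eq:zero} and $dG_i=[u_i,\varphi]$ for $i=1,2$. Its components may be vector-valued, and may be defined on an open subset of $S^2$ or of $X$. We abbreviate $(G_1,G_2)$ to $G$ and set
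\[
R=u_2G_1-u_1G_2.
\]
The following is the double Moutard transformation (cf.\ \cite{TT,CLZ}), written so as to keep track of the constants of integration.

\begin{lemma}\label{lem:moutard}
Write $\tau=\tau_t$. On any open set where $\tau>0$, the functions $u_i/\tau$ are annihilated by $\Delta+V_t$, and
\[
M_t(\varphi,G)=\Bigl(\varphi+\frac{tR}{\tau},\ \frac G\tau\Bigr)
\]
is a linear bijection from the extended solutions for $(V,u_1,u_2)$ to those for $(V_t,u_1/\tau,u_2/\tau)$. For constant $g=(g_1,g_2)$, the preimage of $(0,g)$ is
\begin{equation}\label{eq:iota}
\iota_t(g)=\bigl(t(u_1g_2-u_2g_1),\ (1-t\omega)g\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $du_1\wedge du_2=J\,dA$. The definition of $\omega$ gives $\Delta\omega=-2J$ and $\langle\nabla u_i,\nabla\omega\rangle=-u_iJ$, so that
\begin{equation}\label{eq:id1}
u_i\Delta\omega=2\langle\nabla u_i,\nabla\omega\rangle.
\end{equation}
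The definition of $G$ gives
\[
u_2\,dG_1-u_1\,dG_2=\varphi\,d\omega,\qquad
\langle\nabla G_1,\nabla u_2\rangle-\langle\nabla G_2,\nabla u_1\rangle=\varphi\Delta\omega-\langle\nabla\varphi,\nabla\omega\rangle.
\]
From the first of these,
\begin{equation}\label{eq:dR}
dR=\varphi\,d\omega+G_1\,du_2-G_2\,du_1.
\end{equation}
We take the divergence of \eqref{eq:dR}, and separately pair it with $d\omega$ and use \eqref{eq:id1}. This yields
\begin{equation}\label{eq:id2}
\Delta R+VR=2\varphi\Delta\omega,\qquad2\langle\nabla R,\nabla\omega\rangle=2\varphi|\nabla\omega|^2+R\Delta\omega.
\end{equation}

For any function $f$,
\[
(\Delta+V_t)\frac f\tau=\frac{\Delta f+Vf}{\tau}-t\,\frac{f\Delta\omega-2\langle\nabla f,\nabla\omega\rangle}{\tau^2}.
\]
By \eqref{eq:id1} this vanishes for $f=u_i$. By \eqref{eq:id2},
\[
(\Delta+V_t)\frac{tR}{\tau}=2\varphi\Bigl(\frac{t\Delta\omega}{\tau}+\frac{t^2|\nabla\omega|^2}{\tau^2}\Bigr)=-2\varphi\,\Delta\log\tau=-(\Delta+V_t)\varphi.
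\]
Hence the first component of $M_t(\varphi,G)$ is a solution. Write it as $F/\tau$, where $F=\tau\varphi+tR$. Then $dF=\tau\,d\varphi+t(G_1du_2-G_2du_1)$ by \eqref{eq:dR}, and
\[
[u_i/\tau,F/\tau]=\frac{[u_i,F]}{\tau^2}=\frac{\tau\,dG_i+tG_i\,d\omega}{\tau^2}=d(G_i/\tau).
\]
Thus $M_t(\varphi,G)$ is an extended solution.

The function $\omega/\tau$ is a primitive of $[u_1/\tau,u_2/\tau]$, and $1+t\omega/\tau=1/\tau$. The same construction, applied to the new data with parameter $-t$, therefore inverts $M_t$. Finally, substitution shows that $M_t\iota_t(g)=(0,g)$.
\end{proof}

On the sphere every solution of \eqref{eq:zero} extends, uniquely up to constants. A zero mode of $Q^E_V$ also extends on $X$, but the primitives $G_i$ need not be sections of $E$. We now measure this obstruction.

Fix a triangulation of $S^2$ by Lipschitz triangles, with $Z$ among the vertices. Let $\cS$ be the space of $\C^r$-valued extended solutions for $(V,u_1,u_2)$ on $X$ whose components belong to $H^1$ on each lifted triangle. If $\varphi$ has this property then so does $G$, because $dG$ is square integrable on each triangle. The group $\Gamma$ acts on $\cS$ by $\gamma\sigma=\varrho(\gamma)\,\sigma\circ\gamma^{-1}$.

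For every real $t$, formula \eqref{eq:iota} defines an injective map of $\Gamma$-modules $\iota_t:\C^r\oplus\C^r\to\cS$. Denote its image by $\Pi_t$ and put
\[
m(t)=\dim(\cS/\Pi_t)^\Gamma.
\]

\begin{proposition}\label{prop:flow}
We have $N(V_t)=N(V)$ for $0\leq t<1$. If $\varrho$ has no non-zero invariant vector, then $m(1)$ is finite and for all $t<1$ sufficiently close to $1$,
\[
\Nb_E(V_t)\geq N_E(V)+m(1)-2r(n-1).
\]
\end{proposition}

\begin{proof}
The scalar extended solutions on $S^2$ for the potential $V_t$ form a space of dimension $\nu(V_t)+2$. By Lemma~\ref{lem:moutard}, $\nu(V_t)$ is independent of $t\in[0,1)$. By continuity of the eigenvalues, so is $N(V_t)$.

For $t<1$ the coefficients of $M_t$ and of its inverse are smooth functions on $S^2$. Hence $M_t$ commutes with $\Gamma$ and preserves the $H^1$ condition. Since $X$ is simply connected, the first component of $M_t$ identifies $\cS/\Pi_t$ with the space of all solutions of $\Delta f+V_tf=0$ on $X$ which are $H^1$ on each triangle. The invariant solutions form the kernel of $Q^E_{V_t}$. Therefore
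\[
\nu_E(V_t)=m(t),\qquad0\leq t<1.
\]

Since $\varrho$ has no invariant vector, for every real $t$ we have the exact sequence in group cohomology
\[
0\longrightarrow\cS^\Gamma\longrightarrow(\cS/\Pi_t)^\Gamma\longrightarrow H^1(\Gamma,\C^r\oplus\C^r)\xrightarrow{\ (\iota_t)_*\ }H^1(\Gamma,\cS).
\]
Thus $m(t)=\dim\cS^\Gamma+\dim\ker(\iota_t)_*$. The first term is finite, as we see by taking $t=0$. By \eqref{eq:iota} the map $(\iota_t)_*$ has the form $a+tb$. A cocycle on the free group $\Gamma$ may be prescribed arbitrarily on the $n$ generators, and here the coboundary map is injective. The domain of $(\iota_t)_*$ therefore has dimension $2rn-2r$, and the result follows from Lemma~\ref{lem:pencil}.
\end{proof}

For a single flux the cohomology group vanishes, and no eigenvalue crosses zero at all. It remains to describe the potential at $t=1$. The expansion in the next lemma is the one used in \cite{CLZ}.

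\begin{lemma}\label{lem:maxima}
The set $Y$ is finite. For each $y\in Y$ there are an integer $d=d_y\geq1$ and a constant $c>0$ such that, in a conformal coordinate $z$ centred at $y$,
\[
u_1,u_2=O(|z|^d),\qquad1-\omega=c|z|^{2d}+O(|z|^{2d+1}).
\]
Moreover $V_1\in L^{3/2}(S^2)$, and $V_t\to V_1+8\pi\sum_{y\in Y}d_y\delta_y$ as distributions when $t\to1$.
\end{lemma}

\begin{proof}
By strong unique continuation, a non-zero solution of \eqref{eq:zero} vanishes to finite order at $y$. Its leading Taylor term is a harmonic polynomial. A change of basis of determinant one does not affect $\omega$, so we may assume that $u_2$ has the greatest order of vanishing in the span of $u_1,u_2$. The leading terms are then linearly independent. With $z=\rho e^{i\theta}$, write them as $\rho^dp_1(\theta)$ and $\rho^{d'}p_2(\theta)$, where $d\leq d'$ and $d'\geq1$.

Since $\rho\,\partial_\rho\omega=-(u_1\partial_\theta u_2-u_2\partial_\theta u_1)$, we have
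\[
1-\omega=\frac{\rho^{d+d'}}{d+d'}\,(p_1p_2'-p_2p_1')+O(\rho^{d+d'+1}).
\]
The Wronskian $p_1p_2'-p_2p_1'$ is not identically zero. If $d<d'$ it has mean zero and so takes negative values, contradicting $\omega\leq1$. Hence $d=d'$, and the Wronskian is a positive constant. This proves the expansion and shows that $y$ is isolated in $Y$.

The function $(1-\omega)/|z|^{2d}$ tends to $c$ at $y$. It has bounded gradient, and its Hessian is $O(|z|^{-1})$. Thus $V_1=O(|z|^{-1})$, and as distributions
\[
V+2\Delta\log(1-\omega)=V_1+8\pi\sum_{y\in Y}d_y\delta_y.
\]
Finally $\tau_t\geq t(1-\omega)$, so $\log\tau_t\to\log(1-\omega)$ in $L^1$ by dominated convergence.
\end{proof}

\section{Diamagnetic result}\label{sec:result}

We now pass from $V$ to $V_1$. Each point of $Y$ carries away at least one negative eigenvalue of the scalar operator. We shall see that, per unit of rank, it carries away at most two more for $E$. The reason is that on a small circle about the point, the limiting Cauchy data for $V_t$ agree with those for $V_1$ up to codimension two.

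\begin{lemma}\label{lem:descent}
Let $V,u_1,u_2$ be as in section~\ref{sec:moutard}. Suppose that $\varrho$ has no non-zero invariant vector and that $Y\cap Z=\emptyset$. Then there is an integer $B\geq1$ such that
\[
N(V_1)\leq N(V)-B,\qquad N_E(V)\leq N_E(V_1)+r(2n+1)B.
\]
\end{lemma}

\begin{proof}
Put $j=|Y|$. Choose a negative subspace for $Q_{V_1}$ of dimension $N(V_1)$, consisting of smooth functions which vanish near $Y$. Let $\tilde D$ be a union of $j$ coordinate discs centred at the points of $Y$, whose closures are disjoint from one another, from $Z$ and from the supports of these functions. Let $D$ be a union of smaller concentric discs, so small that $Q_V$ and $Q_{V_1}$ are coercive on $H^1_0(D)$. We fix a flat unitary trivialisation of $E$ over $\tilde D$.

\emph{The scalar count.}
Write $B_t=N(V_t;\tilde D)$. As $V_t\to V_1$ uniformly outside $\tilde D$, our subspace is negative for $Q_{V_t}$ when $t$ is close to $1$. By disjointness of supports and Proposition~\ref{prop:flow},
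\begin{equation}\label{eq:scalar}
N(V)=N(V_t)\geq N(V_1)+B_t.
\end{equation}
For each $y\in Y$, a logarithmic cut-off gives a smooth function $\chi$ supported in the corresponding disc of $\tilde D$, with $\chi(y)=1$ and $Q_{V_1}(\chi)<8\pi$. By Lemma~\ref{lem:maxima},
\[
Q_{V_t}(\chi)\to Q_{V_1}(\chi)-8\pi d_y<0.
\]
Also, Dirichlet eigenvalues decrease strictly when a disc is enlarged. Thus for $t$ close to $1$,
\begin{equation}\label{eq:Bt}
B_t\geq j\geq1,\qquad B_t\geq\Nb(V_t;D).
\end{equation}

\emph{Solutions in the discs.}
Let $\cK\subset H^1(D,\C^r)$ be the space of solutions of \eqref{eq:zero}. Restriction to the boundary is an isomorphism from $\cK$ to $H^{1/2}(\partial D,\C^r)$. Extend each $\varphi\in\cK$ by the primitives $G$ which vanish on $Y$, and put
\[
P_t\varphi=\varphi+tR/\tau_t,\qquad T_t\varphi=(P_t\varphi)|_{\partial D},\qquad0\leq t\leq1.
\]
For $t<1$ the function $P_t\varphi$ is an $H^1$ solution of $\Delta f+V_tf=0$ on $D$. This is true for $t=1$ as well. Indeed, near $y\in Y$ Lemma~\ref{lem:maxima} gives $G=O(|z|^d)$ and $R=O(|z|^{2d})$, so $P_1\varphi$ is a bounded solution on $D\setminus Y$. Caccioppoli's inequality with logarithmic cut-offs then shows that it lies in $H^1(D)$, and hence it is a weak solution across $Y$.

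The map $\varphi\mapsto G$ is bounded from $\cK$ to $H^1(D)$. By \eqref{eq:dR}, $\varphi\mapsto R$ is therefore bounded from $\cK$ to $H^2(D)$. Since $\tau_t>0$ near $\partial D$ for all $t\in[0,1]$, the operator $T_t$ is a compact perturbation of the restriction map, and so is Fredholm of index zero. For the same reason, $T_t$ and the map $\varphi\mapsto\partial_nP_t\varphi\in H^{-1/2}(\partial D)$ are norm-continuous in $t\in[0,1]$.

If $T_1\varphi=0$ then $P_1\varphi=0$ by coercivity, and Lemma~\ref{lem:moutard} shows that $(\varphi,G)$ has the form $\iota_1(g)$ on each disc. Conversely, each such extended solution has $G=0$ on $Y$ and $P_1\varphi=0$. Hence $\ker T_1$ has dimension $2rj$. Fix a closed complement $\cK_0$ to it in $\cK$. For $t$ close or equal to $1$, the restriction of $T_t$ to $\cK_0$ is injective, with closed range of codimension $2rj$.

\emph{A family of forms which is continuous at $t=1$.}
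Let $\cH_0\subset H^1(E)$ consist of the sections vanishing on $D$. Fix a bounded operator $\mathcal E$ extending boundary values on $\partial D$ to $H^1$ sections of $E$ outside $D$. On $\cH=\cH_0\oplus\cK_0$ define
\[
I_t(w,\varphi)=\begin{cases}w+\mathcal E T_t\varphi&\text{outside }D,\\ P_t\varphi&\text{in }D,\end{cases}
\qquad\qquad\mathfrak q_t=Q^E_{V_t}\circ I_t.
\]
The contribution of $D$ to $\mathfrak q_t$ is $\int_{\partial D}\langle\partial_nP_t\varphi,P_t\varphi\rangle$. Hence $\mathfrak q_t\to\mathfrak q_1$ in the norm of bounded Hermitian forms on $\cH$.

The map $I_1$ is bounded, since $P_1\varphi$ solves a coercive Dirichlet problem with data $T_1\varphi$. It is bounded below, since $T_1$ is bounded below on $\cK_0$. Thus $\mathfrak q_1$ is isomorphic to the restriction of $Q^E_{V_1}$ to a closed subspace, and is a compact perturbation of a coercive form. Let $\kappa$ be the largest dimension of a subspace on which $\mathfrak q_1\leq0$. Then $\mathfrak q_1$ is coercive on a closed subspace of codimension $\kappa$, and so is $\mathfrak q_t$ for $t$ close to $1$.

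For such $t<1$, consider the sections whose boundary values on $\partial D$ lie in $T_t\cK_0$. They form a subspace of codimension $2rj$ in $H^1(E)$, namely
\[
I_t\cH\oplus H^1_0(D,\C^r).
\]
The two summands are orthogonal for $Q^E_{V_t}$, because $P_t\varphi$ is a solution in $D$. Therefore
\begin{equation}\label{eq:twisted}
\Nb_E(V_t)\leq2rj+\kappa+r\,\Nb(V_t;D).
\end{equation}

\emph{The kernel at $t=1$.}
We claim that
\begin{equation}\label{eq:kappa}
\kappa\leq N_E(V_1)+m(1).
\end{equation}
Project a non-positive subspace of $I_1\cH$ onto the negative spectral subspace of $Q^E_{V_1}$. Any vector which projects to zero must lie in $\ker Q^E_{V_1}$. It therefore suffices to embed $I_1\cH\cap\ker Q^E_{V_1}$ in $(\cS/\Pi_1)^\Gamma$.

Let $f$ belong to this intersection, and let $\tilde Y\subset X$ be the preimage of $Y$. The forms $[u_i/\tau_1,f]$ are closed on $X\setminus\tilde Y$. Near each point of $\tilde Y$ we have $f=P_1\varphi$ for a smooth local extended solution $(\varphi,G)$, and there these forms have the primitives $G_i/\tau_1$. Since $X$ is simply connected, they have primitives $G_i'$ on all of $X\setminus\tilde Y$.

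Put $\sigma=M_1^{-1}(f,G')$. Near each point of $\tilde Y$ we have $G'=G/\tau_1+g$ for a constant $g$, so that $\sigma=(\varphi,G)+\iota_1(g)$. Hence $\sigma$ extends smoothly across $\tilde Y$. It satisfies the $H^1$ condition, because $\tau_1>0$ near $Z$. Thus $\sigma\in\cS$. A different choice of $G'$ changes $\sigma$ by an element of $\Pi_1$. The class of $\sigma$ in $\cS/\Pi_1$ therefore depends linearly on $f$, and it is $\Gamma$-invariant because $f$ is. It also determines $f$, which is the first component of $M_1\sigma$. This proves \eqref{eq:kappa}.

\emph{Conclusion.}
Fix $t<1$ so close to $1$ that all of the above and Proposition~\ref{prop:flow} apply, and put $B=B_t$. The first assertion is \eqref{eq:scalar}. Proposition~\ref{prop:flow}, together with \eqref{eq:Bt}, \eqref{eq:twisted} and \eqref{eq:kappa}, gives
\[
N_E(V)+m(1)-2r(n-1)\leq2rj+N_E(V_1)+m(1)+rB.
\]
The terms $m(1)$ cancel. As $B\geq j\geq1$, we have $B+2j+2(n-1)\leq(2n+1)B$, which is the second assertion.
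\end{proof}

\begin{theorem}\label{thm:sphere}
Let $E$ be a flat Hermitian bundle of rank $r$ over the sphere with $n+1\geq2$ points removed. Then for every real $V\in L^q(S^2)$, $q>1$,
\[
N_E(V)\leq r(2n+1)\,N(V).
\]
\end{theorem}

\begin{proof}
We use induction on $k=N(V)$, for all $q$, $Z$ and $E$ at once. The case $k=0$ is \eqref{eq:kato}, so let $k\geq1$. The invariant vectors of $\varrho$ span a trivial orthogonal summand of $E$, for which the inequality is clear. We may thus assume that there are none.

By Lemma~\ref{lem:smooth} and the inductive hypothesis, it is enough to treat a smooth potential with $N(V)=k$ and $\nu(V)=0$. By Proposition~\ref{prop:pair} we may replace this by a smooth potential with $N(V)=k$ and $\nu(V)\geq2$. Choose two independent real zero modes and form $Y$ and $V_1$. These do not depend on $Z$.

A negative subspace for $Q^E_V$ of dimension $N_E(V)$ can be chosen to consist of sections which vanish near $Z$. Moving the points of $Z$ slightly, with the same holonomy, therefore does not decrease $N_E(V)$. Hence we may assume that $Y\cap Z=\emptyset$.

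Now Lemma~\ref{lem:descent} gives $N(V_1)\leq k-B<k$. Since $V_1\in L^{3/2}$, the inductive hypothesis applies to it, and
\[
N_E(V)\leq r(2n+1)(k-B)+r(2n+1)B=r(2n+1)k.\qedhere
\]
\end{proof}

We return to the plane. Given distinct points $a_1,\ldots,a_n\in\R^2$ and real numbers $\alpha_1,\ldots,\alpha_n$, the Aharonov--Bohm vector potential is
\[
A(x)=\sum_{l=1}^n\alpha_l\frac{(x-a_l)^\perp}{|x-a_l|^2}.
\]
The points may lie inside or outside the domain $\Omega$. In particular, every curl-free vector potential on a domain with $n$ holes is gauge equivalent to one of this form.

Let $N_\Omega(A,V)$ be the largest dimension of a space of test functions on which
\[
\int_\Omega|(i\nabla+A)f|^2-V|f|^2
\]
is negative definite. Test functions are smooth and vanish near the points $a_l$. For Dirichlet conditions they have compact support in $\Omega$. For Neumann conditions they are restrictions to $\Omega$ of compactly supported functions on $\R^2$. When the form is bounded below and closable, $N_\Omega(A,V)$ is the dimension of the negative spectral subspace of the associated operator.

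\begin{theorem}\label{thm:planar}
Suppose either that $\Omega\subset\R^2$ is open, $V\in L^q_{\mathrm{loc}}(\Omega)$ and the boundary conditions are Dirichlet, or that $\Omega$ is a bounded Lipschitz domain, $V\in L^q(\Omega)$ and they are Neumann. Here $q>1$. Then
\[
N_\Omega(A,V)\leq(2n+1)\,N_\Omega(0,V).
\]
\end{theorem}

\begin{proof}
Under stereographic projection, $A$ defines a flat Hermitian line bundle $E$ on the complement of $Z=\{a_1,\ldots,a_n,\infty\}$. We absorb the conformal factor into $V$. We may assume that $k=N_\Omega(0,V)$ is finite. Fix a negative space of magnetic test functions of finite dimension $b$. By Theorem~\ref{thm:sphere}, it suffices to find $W\in L^q(S^2)$ with $N_E(W)\geq b$ and $N(W)\leq k$.

In the Dirichlet case, choose a smoothly bounded open set $\Omega'\Subset\Omega$ containing the supports of these test functions, and put
\[
W=V1_{\Omega'}-\delta-M1_{S^2\setminus\Omega'}.
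\]
For small $\delta>0$ we have $N_E(W)\geq b$, whatever the value of $M$. Suppose that $N(W)>k$ along a sequence $M\to\infty$. The first $k+1$ normalised eigenfunctions are bounded in $H^1$, and tend to zero in $L^2$ outside $\Omega'$. Along a subsequence they converge, weakly in $H^1$ and strongly in every $L^p$ with $p<\infty$, to orthonormal elements of $H^1_0(\Omega')$. On their span,
\[
\int|\nabla f|^2-V|f|^2\leq-\delta\int|f|^2.
\]
This contradicts the definition of $k$, so $N(W)\leq k$ for large $M$.

In the Neumann case, let $\eta$ be a smooth function on $S^2$ with $0<\eta\leq1$ and $\eta=1$ on $\Omega$, and put $W=V1_\Omega-\Delta\eta/\eta$. Integration by parts gives
\[
Q^E_W(\eta f)=\int_{S^2}\eta^2|\nabla f|^2-\int_\Omega V|f|^2,
\]
and similarly for the trivial bundle. The right-hand side is at least the Neumann form of $f|_\Omega$, so $N(W)\leq k$. It converges to that form as $\eta$ tends pointwise to $1_{\overline\Omega}$. Hence $N_E(W)\geq b$ for a suitable $\eta$.
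\end{proof}

\begin{corollary}\label{cor:applications}
List eigenvalues in increasing order with multiplicity, starting from the index $1$. Then the following hold for every $k\geq1$.
\begin{enumerate}[(a)]
\item Let $\Omega$ and $V$ be bounded, and let $H_A=(i\nabla+A)^2-V$ have the boundary conditions of Theorem~\ref{thm:planar}. Then
\[
\lambda_{(2n+1)(k-1)+1}(H_A)\geq\lambda_k(H_0).
\]
Moreover $\tr\phi(H_A)\leq(2n+1)\tr\phi(H_0)$ for every non-negative non-increasing function $\phi$.
\item Let $\Omega\subset\R\times(0,1)$ be open and let $V$ be bounded, both being invariant under translation by $(1,0)$. The band functions $E_k(\theta)$ of the Dirichlet operator $-\Delta-V$ satisfy $E_{3k-2}(\theta)\geq E_k(0)$ for every quasimomentum $\theta$.
\item Let $g$ be a smooth metric on $S^2$, and let $\pi:\Sigma\to S^2$ be a cover with $r$ sheets, branched over $n+1\geq2$ points. Then
\[
\lambda_{r(2n+1)(k-1)+1}(\Sigma,\pi^*g)\geq\lambda_k(S^2,g).
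\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:planar} to $V+\lambda_k(H_0)$, whose non-magnetic count is at most $k-1$. The trace inequality follows on grouping the eigenvalues of $H_A$ into blocks of length $2n+1$.

For (b), the conformal map $z\mapsto e^{2\pi iz}$ identifies the quotient of $\Omega$ with a planar open set. After a change of gauge the Bloch condition becomes a single flux at the origin, and we argue as in (a).

For (c), functions on $\Sigma$ are sections of the flat bundle defined by the permutation action on the sheets. Since $g$ is conformally equivalent to the round metric, we may apply Theorem~\ref{thm:sphere} with $V$ equal to $\lambda_k(S^2,g)$ times the conformal factor.
\end{proof}

For one flux, the constant $3$ cannot be replaced by a number less than $2$. Take $\Omega=\{1<|x|<e\}$ with Neumann conditions, $V=1/(2|x|^2)$ and a flux $\alpha$ at the origin. Separation of variables in logarithmic polar coordinates shows that $N_\Omega(A,V)$ is the number of integers $l$ with $(l-\alpha)^2<\frac12$. This is $1$ for $\alpha=0$ and $2$ for $\alpha=\frac12$. We do not know whether $2$ is the optimal constant for one flux, nor whether the constant must grow with the number of fluxes.

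\begin{thebibliography}{99}

\bibitem{AHS}
J.~Avron, I.~Herbst and B.~Simon.
\newblock Schr\"odinger operators with magnetic fields. I. General interactions.
\newblock {\em Duke Math. J.}, 45:847--883, 1978.

\bibitem{BEL}
A.~A. Balinsky, W.~D. Evans and R.~T. Lewis.
\newblock On the number of negative eigenvalues of Schr\"odinger operators with an Aharonov--Bohm magnetic field.
\newblock {\em Proc. R. Soc. Lond. A}, 457:2481--2489, 2001.

\bibitem{CLZ}
Z.~Chen, C.-G. Long and S.~Zhang.
\newblock Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains.
\newblock arXiv:2611.39408, 2026.

\bibitem{ELV}
L.~Erd\H{o}s, M.~Loss and V.~Vougalter.
\newblock Diamagnetic behavior of sums of Dirichlet eigenvalues.
\newblock {\em Ann. Inst. Fourier}, 50:891--907, 2000.

\bibitem{Frank}
R.~L. Frank.
\newblock Remarks on eigenvalue estimates and semigroup domination.
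\newblock arXiv:0903.0561, 2009.

\bibitem{FH}
R.~L. Frank and A.~Hansson.
\newblock Eigenvalue estimates for the Aharonov--Bohm operator in a domain.
\newblock arXiv:0710.1089, 2007.

\bibitem{HHOO}
B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and M.~P. Owen.
\newblock Nodal sets for groundstates of Schr\"odinger operators with zero magnetic field in non simply connected domains.
\newblock {\em Comm. Math. Phys.}, 202:629--649, 1999.

\bibitem{Kovarik}
H.~Kova\v{r}\'{\i}k.
\newblock Eigenvalue bounds for two-dimensional magnetic Schr\"odinger operators.
\newblock arXiv:1103.5194, 2011.

\bibitem{Rozenblum}
G.~Rozenblum.
\newblock Domination of semigroups and estimates for eigenvalues.
\newblock {\em St. Petersburg Math. J.}, 12:831--845, 2001.

\bibitem{Simon}
B.~Simon.
\newblock Kato's inequality and the comparison of semigroups.
\newblock {\em J. Funct. Anal.}, 32:97--101, 1979.

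\bibitem{TT}
I.~A. Taimanov and S.~P. Tsarev.
\newblock Two-dimensional rational solitons and their blowup via the Moutard transformation.
\newblock {\em Theoret. and Math. Phys.}, 157:1525--1541, 2008.

\end{thebibliography}
\end{document}
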